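# Hennessy-Milner Theorems and (Metric) Bisimulation Games for Coalgebras: A Proof by Rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** The behavioural distance of two states in a coalgebra can be described by a fixpoint equation, by a real-valued modal logic and by a game. König and Mika-Michalski proved that these descriptions agree. Their main result, a quantitative Hennessy-Milner theorem for arbitrary set functors, rests on total boundedness and on variants of the Arzelà-Ascoli and Stone-Weierstraß theorems.

We first prove this theorem, under the same hypotheses, by one induction around one explicit formula. No result from analysis is used, and the proof gives an error bound that is uniform over all coalgebras. Second, we shorten the proofs of the classical and the metric game characterization, so that neither composes strategies.

## 1 Introduction

There are three standard ways of saying that two states behave alike: a bisimulation relates them, no modal formula separates them, or the defender wins a game played on them. The agreement of the first two is the Hennessy-Milner theorem [8]. For systems with quantitative data, the equivalence becomes a pseudometric and formulas take real values. One then wants the behavioural distance to equal the supremum of the differences that formulas can observe. For probabilistic systems such results are due to Desharnais et al. [5] and to van Breugel and Worrell [3].

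König and Mika-Michalski [10] prove this equality for the Kantorovich lifting [2] of an arbitrary set functor. They assume finitely many non-expansive modalities and a fixpoint iteration that converges in $\omega$ steps. Branching is not restricted. Their proof of the hard inequality builds on work of Wild et al. [16] and has the following parts:

1. an Arzelà-Ascoli lemma for totally bounded spaces;
2. preservation of total boundedness by the lifting, and hence total boundedness of the fixpoint iterates;
3. a Stone-Weierstraß lemma for totally bounded spaces;
4. approximation of a non-expansive function by a formula at two given points;
5. an induction over the modal depth.

Komorida et al. [9] recover the theorem in a fibrational framework, and Wild and Schröder [15] treat finite-depth distances with values in a quantale. Both keep the two analytic lemmas. Further expressiveness theorems rely on finite branching or approximability by it [1, 14], or on density hypotheses and a Stone-Weierstraß property [6]. A recent preprint of Guthmann et al. [7] constructs distinguishing formulas for heterogeneous conformances without a density argument. We have seen only excerpts of it, so we could not compare the proofs or check whether it covers unrestricted branching. Its two-valued predecessor [12] assumes finite branching.

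Here we replace parts 1–4 by a single estimate. Suppose that a finite set $\Phi$ of formulas, closed under negation, describes a distance up to a small error. Given a non-expansive function $f$, consider

$$\max_{u\in X}\ \min_{\varphi\in\Phi}\ \bigl(\varphi+f(u)-\varphi(u)\bigr),$$

and round each constant $f(u)-\varphi(u)$ up to a multiple of $\delta$. The result is close to $f$, by one line for each inequality. Only finitely many rounded constants exist, so the result is a finite formula even if the state space $X$ is infinite. For the same reason, all functions $f$ together produce only finitely many formulas. Prefixing these with modalities gives the set $\Phi$ for the next depth.

The ingredients have a history. The max-min expression comes from the lattice version of the Stone-Weierstraß theorem [13], and combinations of shifted formulas occur for instance in [1, 4]. Rounding to a grid underlies the usual proof of the Arzelà-Ascoli theorem. That finitely many formulas approximate a finite-depth distance is noted for probabilistic systems in [17], within a total boundedness argument. Our contribution is to round inside the formula and to make the finite set of formulas the induction hypothesis, so that neither analytic lemma is needed.

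We also revisit the two game characterizations of [10]. The players' strategies are taken from that paper. What we remove is the proof that the defender's winning strategies compose.

Section 2 deals briefly with the classical game and is independent of the rest. Section 3 treats the metric case, with the main theorem in Section 3.2. We conclude in Section 4. Appendix A contains complete proofs, which use no outside result except the Knaster-Tarski theorem.

## 2 Games for the Classical Case

Throughout the paper we fix a functor $F\colon\mathbf{Set}\to\mathbf{Set}$ and a coalgebra $\alpha\colon X\to FX$ with $X\neq\emptyset$. We write $x\sim y$ if $f(x)=f(y)$ for some homomorphism $f$, that is, a map $f\colon X\to Y$ with $Ff\circ\alpha=\beta\circ f$ for some $\beta\colon Y\to FY$.

Let $2=\{0,1\}$, and view its order $\le$ as a subset of $2\times2$ with projections $\pi_1,\pi_2$. The lifted order $\le^F$ on $F2$ consists of the pairs $(F\pi_1(w),F\pi_2(w))$ with $w\in F(\le)$. An evaluation map $\lambda\colon F2\to2$ is *monotone* if $v\le^F v'$ implies $\lambda(v)\le\lambda(v')$. A set $\Lambda$ of evaluation maps is *separating* if, for each set $Y$, the maps $\lambda\circ Fq$ with $\lambda\in\Lambda$ and $q\colon Y\to2$ are jointly injective on $FY$.

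The game of [10] is played by a spoiler S and a defender D. A round at position $(x,y)$ has four steps.

- **Step 1:** S calls one of the two states $s$ and the other $t$, and names $p_1\colon X\to2$.
- **Step 2:** D names $p_2\colon X\to2$ with $Fp_1(\alpha(s))\le^F Fp_2(\alpha(t))$.
- **Step 3:** S selects $j\in\{1,2\}$ and $x'$ with $p_j(x')=1$.
- **Step 4:** D selects $y'$ with $p_{3-j}(y')=1$. The new position is $(x',y')$.

A player who cannot move loses, and infinite plays go to D.

**Theorem 1.** *If $F$ has a separating set of monotone evaluation maps, then D wins from $(x,y)$ exactly when $x\sim y$.*

For this game, [10] also assumes that $F$ preserves weak pullbacks, in order to show that the winning positions form a transitive relation. We pass to the equivalence that they generate, and the assumption becomes unnecessary.

## 3 Logics and Games for the Metric Case

### 3.1 Foundations for the Metric Case

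Fix a real number $\top>0$ and a **finite** set $\Gamma$ of evaluation maps $\gamma\colon F[0,\top]\to[0,\top]$. From now on a *predicate* is a map $f\colon X\to[0,\top]$. We abbreviate

$$[\gamma]f=\gamma\circ Ff\circ\alpha .$$

Functions are compared pointwise, $a\ominus b=\max\{a-b,0\}$, and $\sup\emptyset=0$.

**Assumption.** *For all $\gamma\in\Gamma$, all predicates $f,g$ and all reals $c\ge0$,*

$$f\le g+c\quad\Longrightarrow\quad[\gamma]f\le[\gamma]g+c.\tag{N}$$

The standing assumption of [10] makes $f\mapsto\gamma\circ Ff$ non-expansive for the directed supremum metric $\sup_x (f(x)\ominus g(x))$. Condition (N) is that statement, evaluated at the elements $\alpha(x)$.

**Definition 2 (Behavioural distance).** Let $d\colon X\times X\to[0,\top]$ be any function. A predicate $f$ is *$d$-non-expansive* if $|f(x)-f(y)|\le d(x,y)$ for all $x,y$. Put

$$K(d)(x,y)=\sup\bigl\{\,|[\gamma]f(x)-[\gamma]f(y)|\ :\ \gamma\in\Gamma,\ f\text{ is $d$-non-expansive}\,\bigr\}.$$

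The *behavioural distance* $d_\alpha$ is the least fixpoint of $K$ among the $[0,\top]$-valued pseudometrics on $X$. Its approximants are $d_0=0$, $d_{i+1}=K(d_i)$ and $d_\omega=\sup_{i<\omega}d_i$.

For a pseudometric $d$, the function $K(d)$ is $d^{\uparrow\Gamma}\circ(\alpha\times\alpha)$ in the notation of [10]. The operator $K$ is monotone, because a larger $d$ admits more predicates. Each $K(d)$ is a supremum of pseudometrics and hence a pseudometric, even if $d$ is not. By the Knaster-Tarski theorem, $d_\alpha$ exists and lies below every pseudometric $e$ with $K(e)\le e$.

Induction gives $d_i\le d_\alpha$, so $d_\omega\le d_\alpha$. The fixpoint is *reached in $\omega$ steps* if $d_\omega=d_\alpha$.

### 3.2 Modal Logics for the Metric Case

The logic $\mathcal M(\Gamma)$ of [10] has the grammar

$$\varphi::=\top\mid\neg\varphi\mid\min(\varphi,\varphi)\mid\varphi\ominus q\mid[\gamma]\varphi\qquad(q\in\mathbb Q\cap[0,\top],\ \gamma\in\Gamma).$$

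Each formula denotes a predicate, for which we use the same letter. Here $\top$ is constant, $\neg\varphi=\top-\varphi$, the operators $\min$ and $\ominus$ act pointwise, and $[\gamma]$ acts as above. We express $\max$ by $\min$ and $\neg$. The *depth* of a formula is the nesting depth of its modalities.

**Definition 3 (Logical distance).** The distance $d^L_\alpha(x,y)$ is the supremum of $|\varphi(x)-\varphi(y)|$ over all formulas $\varphi$. Restricting to depth at most $i$ gives $d^L_i(x,y)$.

We now list the formulas that will witness $d_i$. Fix a rational $\delta\in(0,\top]$ and let $N=\lceil\top/\delta\rceil$. For an integer $k$, the *shift* $\varphi\langle k\rangle$ is defined as follows. If $k\le0$, apply $\ominus\,\delta$ to $\varphi$ exactly $|k|$ times. If $k>0$, take $\neg\bigl((\neg\varphi)\langle-k\rangle\bigr)$. In both cases $\varphi\langle k\rangle$ has the depth of $\varphi$ and denotes $\varphi+k\delta$, truncated to $[0,\top]$.

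**Definition 4 (Test formulas).** Let $\Phi_0=\{\top\}$. Given $\Phi_i$, let $\Psi_i$ consist of all maxima of minima of shifts $\varphi\langle k\rangle$ with $\varphi\in\Phi_i$ and $|k|\le N$. Maxima and minima are taken over non-empty sets, each listed in a fixed order without repetition. Then put

$$\Phi_{i+1}=\{\top\}\cup\{\,[\gamma]\psi,\ \neg[\gamma]\psi\ :\ \gamma\in\Gamma,\ \psi\in\Psi_i\,\}.$$

Since $\Gamma$ is finite, each $\Phi_i$ and each $\Psi_i$ is a finite set of formulas of depth at most $i$. These sets do not depend on the coalgebra.

**Proposition 5.** *For all $i\in\mathbb N_0$ and $x,y\in X$,*

$$d_i(x,y)\ \le\ \max_{\varphi\in\Phi_i}\bigl(\varphi(x)-\varphi(y)\bigr)+i\delta .$$

In the induction step, the rounded formula from the introduction lies between a given $d_i$-non-expansive predicate $f$ and $f+(i+1)\delta$, and (N) carries these bounds through a modality. Letting $\delta$ tend to $0$ then yields the main theorem.

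**Theorem 6 (Quantitative Hennessy-Milner theorem).** *We have $d^L_i=d_i$ for all $i$, and therefore $d^L_\alpha=d_\omega\le d_\alpha$. In particular, $d^L_\alpha=d_\alpha$ if and only if the fixpoint is reached in $\omega$ steps.*

As pointed out in [9], the finiteness of $\Gamma$ assumed in [10] is essential. A standard example from modal logic shows why. It also shows that an argument which, like those for finite branching, ignores the size of $\Gamma$ cannot prove Theorem 6.

**Example 7.** Let $\top=1$ and $FX=\mathcal P\mathbb N\times\mathcal PX$. Take $\gamma_\Diamond(A,R)=\sup R$ and, for every $n\in\mathbb N$, let $\gamma_n(A,R)$ be $1$ if $n\in A$ and $0$ otherwise. With $Z=\{z_n: n\in\mathbb N\}$, define

$$\alpha(z_n)=(\{n\},\emptyset),\quad\alpha(z)=(\emptyset,\emptyset),\quad\alpha(x)=(\emptyset,Z),\quad\alpha(y)=(\emptyset,Z\cup\{z\}).$$

Apart from the pair $x,y$, distinct states have $d_1$-distance $1$. The indicator function of $z$ is therefore $d_1$-non-expansive and witnesses $d_2(x,y)=1$. So $d_2=d_\alpha$ is the discrete metric.

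However, each formula $\psi$ omits some $\gamma_n$, and then $\psi(z)=\psi(z_n)$. Hence all formulas $[\gamma]\psi$ agree on $x$ and $y$, and $d^L_\alpha(x,y)=0$.

### 3.3 Games for the Metric Case

Positions of the metric game of [10] are triples $(x,y,\varepsilon)$ with $\varepsilon\in[0,\top]$.

- **Step 1:** S calls one of the two states $s$ and the other $t$, and names a predicate $p_1$.
- **Step 2:** D names a predicate $p_2$ with $[\gamma]p_1(s)\le[\gamma]p_2(t)+\varepsilon$ for all $\gamma\in\Gamma$.
- **Step 3:** S selects $j\in\{1,2\}$ and $x'\in X$.
- **Step 4:** D selects $y'$ such that $\varepsilon'=p_{3-j}(y')-p_j(x')\ge0$. The new position is $(x',y',\varepsilon')$.

D wins exactly the infinite plays. The *game distance* $d^G_\alpha(x,y)$ is the infimum, taken in $[0,\top]$, of all $\varepsilon$ for which D wins from $(x,y,\varepsilon)$.

**Theorem 8.** *We have $d^G_\alpha=d_\alpha$, whether or not the fixpoint is reached in $\omega$ steps.*

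The proof in [10] needs two preparations: the triangle inequality for $d^G_\alpha$, obtained by composing strategies, and a perturbation bound for the Kantorovich lifting. We avoid the first because $K$ is defined on arbitrary functions, in the spirit of the lax extensions of [14]. We avoid the second by applying the fixpoint equation to a non-expansive envelope of $p_1$ instead of to D's answer.

## 4 Conclusion

The quantitative Hennessy-Milner theorem holds for the same reason as its two-valued counterpart at finite depth: with finitely many modalities, finitely many formulas suffice at each depth. Real values only add a rounding error of $\delta$ per modality. Proposition 5 makes this explicit, since for $\delta\le\varepsilon/i$ the single finite set $\Phi_i$ determines $d_i$ up to $\varepsilon$ on every coalgebra.

The sets $\Phi_i$ grow very quickly and are not meant as an algorithm. We leave open how small such sets can be for particular functors, and whether the error $i\delta$ is optimal.

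## A Proofs

### A.1 Games for the Classical Case

**Proof of Theorem 1.** If $p\le p'$ are maps $X\to2$, then $\langle p,p'\rangle$ maps $X$ into $\le$. Applying $F$ to this map shows that

$$Fp(w)\le^F Fp'(w)\quad\text{for all }w\in FX.\tag{1}$$

*$x\sim y$ implies that D wins.* Let $f\colon X\to Y$ be a homomorphism with $f(x)=f(y)$. D keeps this equation as an invariant. It implies $Ff(\alpha(s))=Ff(\alpha(t))$.

Given $p_1$, let $q\colon Y\to2$ be the indicator function of $\{f(u): p_1(u)=1\}$. D plays $p_2=q\circ f\ge p_1$. This is legal, since (1) gives $Fp_1(\alpha(s))\le^F Fp_2(\alpha(s))=Fp_2(\alpha(t))$. The subsets described by $p_1$ and $p_2$ have the same image under $f$, so in Step 4 D can achieve $f(y')=f(x')$.

*D wins implies $x\sim y$.* Let $W$ be the set of positions from which D wins. It is symmetric, as the rules are. Let $f\colon X\to Y$ be the quotient by the equivalence generated by $W$.

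Take $(s,t)\in W$ and $q\colon Y\to2$. Let S play $s$ and $p=q\circ f$, and let $p_2$ be a winning answer. If $p_2(x')=1$, then S may select $j=2$ and $x'$, so there is $y'$ with $p(y')=1$ and $(x',y')\in W$. Then $p(x')=p(y')=1$. Thus $p_2\le p$. For monotone $\lambda$, Step 2 and (1) give

$$\lambda(Fp(\alpha(s)))\le\lambda(Fp_2(\alpha(t)))\le\lambda(Fp(\alpha(t))).$$

By symmetry the outer terms are equal. Since $q$ was arbitrary, separation yields $Ff(\alpha(s))=Ff(\alpha(t))$. Hence $Ff\circ\alpha$ factors through $f$. So $f$ is a homomorphism, and it identifies every pair in $W$. ∎

### A.2 Modal Logics for the Metric Case

**Proof of Proposition 5.** For $i=0$ both sides are $0$. Assume the claim for $i$, put $c=(i+1)\delta$, and let $f$ be a $d_i$-non-expansive predicate. Define

$$\psi=\max_{u\in X}\ \min_{\varphi\in\Phi_i}\ \varphi\langle k_{u,\varphi}\rangle,\qquad k_{u,\varphi}=\left\lceil\frac{f(u)-\varphi(u)}{\delta}\right\rceil .$$

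We have $|k_{u,\varphi}|\le N$, so $\psi\in\Psi_i$ once repeated terms are deleted.

We claim that $f(z)\le\psi(z)\le f(z)+c$ for every $z\in X$. As $f(z)\in[0,\top]$, truncation preserves both bounds, so we may compute with untruncated shifts.

- *Lower bound.* Take $u=z$. Every $\varphi\in\Phi_i$ satisfies $\varphi(z)+k_{z,\varphi}\,\delta\ge f(z)$.
- *Upper bound.* For each $u$, the induction hypothesis provides $\varphi\in\Phi_i$ with $f(u)-f(z)\le d_i(u,z)\le\varphi(u)-\varphi(z)+i\delta$. For this $\varphi$,
$$\varphi(z)+k_{u,\varphi}\,\delta\ \le\ \varphi(z)+f(u)-\varphi(u)+\delta\ \le\ f(z)+c .$$

By (N) it follows that $[\gamma]f\le[\gamma]\psi\le[\gamma]f+c$ for every $\gamma\in\Gamma$. Since $\Phi_{i+1}$ contains $[\gamma]\psi$ and its negation,

$$|[\gamma]f(x)-[\gamma]f(y)|\ \le\ |[\gamma]\psi(x)-[\gamma]\psi(y)|+c\ \le\ \max_{\varphi\in\Phi_{i+1}}\bigl(\varphi(x)-\varphi(y)\bigr)+c .$$

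The supremum of the left-hand side over $f$ and $\gamma$ is $d_{i+1}(x,y)$. ∎

**Proof of Theorem 6.** Proposition 5 gives $d_i\le d^L_i+i\delta$ for every rational $\delta\in(0,\top]$. Hence $d_i\le d^L_i$.

For the converse, we show by structural induction, for all $i$ at once, that formulas of depth at most $i$ are $d_i$-non-expansive. The formula $\top$ is constant, and $\neg$, $\min$ and $\ominus\,q$ preserve non-expansiveness. If $[\gamma]\psi$ has depth at most $i$, then $\psi$ is $d_{i-1}$-non-expansive, so $[\gamma]\psi$ is $d_i$-non-expansive by the definition of $K$.

Thus $d^L_i=d_i$. Taking the supremum over $i$ gives $d^L_\alpha=d_\omega$. ∎

### A.3 Games for the Metric Case

**Proof of Theorem 8.**

*$d^G_\alpha\le d_\alpha$.* It suffices to show that D can maintain the invariant "$x=y$ or $d_\alpha(x,y)<\varepsilon$". If $x=y$, she copies the moves of S. Otherwise let $\eta=\varepsilon-d_\alpha(x,y)>0$. Given $p_1$, form McShane's envelope [11]

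$$h(z)=\sup_{u\in X}\bigl(p_1(u)-d_\alpha(u,z)\bigr).$$

Then $p_1\le h\le\top$, and $h$ is $d_\alpha$-non-expansive by the triangle inequality. D plays $p_2=\max\{p_1,h-\eta\}$, so that $h\le p_2+\eta$. This is legal, because (N) and $K(d_\alpha)=d_\alpha$ give

$$[\gamma]p_1(s)\ \le\ [\gamma]h(s)\ \le\ [\gamma]h(t)+d_\alpha(s,t)\ \le\ [\gamma]p_2(t)+\varepsilon .$$

Now S selects $j$ and $x'$. If $p_j(x')\le p_{3-j}(x')$, then D answers $y'=x'$. Otherwise $j=2$ and $p_2(x')=h(x')-\eta<h(x')$. So some $y'$ satisfies $p_2(x')<p_1(y')-d_\alpha(y',x')$. D selects it, and $\varepsilon'>d_\alpha(x',y')\ge0$. In both cases the invariant is restored.

*$d_\alpha\le d^G_\alpha$.* Let $f$ be $d^G_\alpha$-non-expansive and suppose that D wins from $(x,y,\varepsilon)$. Let S play either state as $s$, with $p_1=f$, and let $p_2$ be a winning answer. S may then select $j=2$ and any $x'$. So for each $x'$ there is $y'$ such that D wins from $(x',y',f(y')-p_2(x'))$. Consequently

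$$f(y')-f(x')\ \le\ d^G_\alpha(x',y')\ \le\ f(y')-p_2(x'),$$

which shows $p_2\le f$. By Step 2 and (N),

$$[\gamma]f(s)\le[\gamma]p_2(t)+\varepsilon\le[\gamma]f(t)+\varepsilon .$$

This holds for both choices of $s$ and all $\gamma$, $f$ and $\varepsilon$ as above, so $K(d^G_\alpha)\le d^G_\alpha$. By monotonicity, the pseudometric $e=K(d^G_\alpha)$ satisfies $K(e)\le e$. Hence $d_\alpha\le e\le d^G_\alpha$. ∎
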